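# Filament Pairs, Dynamic Partitions, and Spiders: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfrang, Petrat, Reinke and Schleicher proved that every post-singularly finite transcendental entire function has an iterate with an invariant spider, and that itineraries with respect to the associated dynamic partition decide which periodic or preperiodic filaments land together. We give a short proof of both results. Itineraries are assigned only to external addresses, never to points of the plane. The landing relation then follows from Vitali's theorem and a single covering argument, which applies both inside the sectors and on their boundaries.

## 1. Introduction

For a post-critically finite polynomial, symbolic dynamics decides whether two rational external rays land together. One connects the critical values to infinity by rays, cuts the plane along their preimages, and compares itineraries. This is due to Bielefeld, Fisher and Hubbard [BFH] for strictly preperiodic critical points. Poirier [Po] treated the general case, using supporting rays and one-sided itineraries. Schleicher and Zimmer [SZ] carried the method over to exponential maps, and Mihaljević-Brandt [MB] studied such partitions for geometrically finite entire functions with rays.

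A transcendental entire function need not have any rays [RRRS]. If its post-singular set is bounded, their role is played by the *filaments* of Benini and Rempe [BR]. These are connected sets of escaping points that may contain no curves. Building on the thesis [Pf], Pfrang, Petrat, Reinke and Schleicher [PPRS] used filaments to construct spiders in the spirit of [HS], and they proved the following two theorems.

**Theorem 1 (Existence of spiders).** *Every post-singularly finite transcendental entire function has a spider. Some iterate has an invariant spider that defines a simple dynamic partition.*

**Theorem 2 (Landing equivalence).** *For every simple dynamic partition, the relation of landing together on periodic and preperiodic addresses is generated by equality of left itineraries and by the identifications forced at critical points in the Julia set.*

The precise form of Theorem 2 is Theorem 7.3 below. It contains [PPRS, Theorem 9.11], and it does not require periodic post-singular points to be fixed.

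Let us explain where the proof becomes shorter. In [PPRS], one first determines how filaments with a common landing point separate the plane. Points then receive itineraries with several kinds of boundary symbols, which are compared through an adjacency relation. A hyperbolic contraction argument, with separate cases for boundary points, shows that an itinerary determines a point.

We need none of these steps. Instead we approach every address from the left, where there is no partition boundary. For a periodic address, the inverse branches prescribed by its left itinerary agree on an open set with the branches that define its landing point. By Vitali's theorem, the itinerary therefore determines the landing point (Lemma 7.1). To pull this back, we place all filaments landing at a given point in one simply connected domain with at most one singular value (Lemma 7.2). Sectors in the plane are matched with sectors of addresses by a parity count (Proposition 5.4).

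The definitions are those of [PPRS], as are the outline of the spider construction and the final induction, but no result of that paper is used. Lemma 7.1 descends from the contraction argument of [SZ]. The chains of continua in Section 3 are a variant of the chains of domains in [BR, Section 6]. Our neighborhoods of addresses imitate the circle of addresses of [BJR], and displacing addresses to one side goes back to [Po]. Spiders up to homotopy are constructed in [Rei]. Beyond textbook material, we use only the results of [BR] stated in Section 2 and the landing of periodic internal rays.

Section 2 fixes notation, and Section 3 shows that preperiodic filaments land. Section 4 contains the plane topology that we need, and Section 5 introduces dynamic partitions. Theorems 1 and 2 are proved in Sections 6 and 7.

## 2. Background and conventions

**Convention.** Throughout, $f$ is a transcendental entire function whose post-singular set $P$, the forward orbit of the set $S(f)$ of singular values, is finite. "Preperiodic" includes "periodic". Closures are taken in $\mathbb C$.

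The following facts are standard [M, S]. The set $P$ has at least two points, and it is the same for all iterates of $f$. Periodic points in the Julia set are repelling, and every point of the Fatou set is attracted to a superattracting cycle. Böttcher coordinates and their pullbacks define centers and internal rays of Fatou components. A point of $P$ in the Fatou set is the center of its component. Every periodic internal ray lands at a repelling periodic point in $\mathbb C$ [Rem, Appendix B].

### 2.1. The extended plane

Let $k\ge0$, and let $\Delta$ be a round disk with center $z$ and $\Delta\cap P\subset\{z\}$. Every component $V$ of $f^{-k}(\Delta)$ is simply connected, and $f^k\colon V\to\Delta$ is equivalent either to a power map or to the exponential map on a half-plane. In the first case, let $x$ be the preimage of $z$ in $V$. In the second case, adjoin a new point $x$ at infinity.

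As $\Delta$ shrinks, we obtain nested subsets of $V$, the *standard neighborhoods* of $x$. Identifying new points whose standard neighborhoods are cofinal gives the *extended plane* $X$, to which $f$ extends continuously. By construction, if $V$ is a standard neighborhood of $y$, then the components of $f^{-1}(V)$ are standard neighborhoods of the preimages of $y$, one for each preimage. A point $x\in X$ is *critical* if $f$ is injective on none of its standard neighborhoods. In this case $f(x)\in S(f)$.

**Lemma 2.1 (Domains with at most one singular value).** *Let $\Omega\subset\mathbb C$ be a simply connected domain that contains a standard neighborhood $V$ of $y\in X$ and no singular value other than $y$. Then each component $\Omega'$ of $f^{-1}(\Omega)$ contains exactly one component of $f^{-1}(V)$. If the corresponding preimage $x$ of $y$ is not critical, then $f$ is injective on $\Omega'$.*

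We say that $\Omega'$ *belongs to* $x$.

*Proof.* If $y\notin S(f)$, then $f$ is a trivial covering over $\Omega$. Otherwise, $f$ is a covering over $\Omega\setminus\{y\}$, and the inclusion of $V\setminus\{y\}$ induces an isomorphism of fundamental groups. So a connected covering of $\Omega\setminus\{y\}$ restricts to a connected covering of $V\setminus\{y\}$ of the same degree. ∎

### 2.2. External addresses and filaments

We recall the setup of [BR, Sections 2–4]. Take a large disk $\Delta_0\supset P$ and an arc $\alpha$ from $\partial\Delta_0$ to $\infty$ that avoids $\Delta_0$ and the closure of $f^{-1}(\mathbb C\setminus\overline{\Delta_0})$. Put $W_0=\mathbb C\setminus(\overline{\Delta_0}\cup\alpha)$.

The components of $f^{-n}(W_0)$, for $n\geq 1$, are the *tails* of level $n$. Each is a Jordan domain in the sphere with $\infty$ on its boundary. The map $f^n$ takes it conformally onto $W_0$ and tends to $\infty$ at that boundary point. Tails of level $1$ are called *fundamental domains*. For a fundamental domain $F$, let $F^\infty\subset W_0$ be the unbounded component of $F\setminus\overline{\Delta_0}$.

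An *address* is a sequence $u=F_0F_1\ldots$ of fundamental domains, and $\sigma$ is the shift. Define tails $\tau_n(u)$ and branches $f_u^{-n}\colon W_0\to\tau_n(u)$ as follows: $\tau_1(u)=F_0$, and $\tau_{n+1}(u)$ is the tail of level $n+1$ containing $f_u^{-n}(F_n^\infty)$. Tails of level $n$ thus correspond bijectively to words of length $n$. We have $f(\tau_{n+1}(u))=\tau_n(\sigma u)$, the set $\tau_{n+1}(u)\setminus\tau_n(u)$ is bounded, and
$$\text{if } f^n(z)\in F_n^\infty,\text{ then }\quad z\in\tau_n(u)\iff z\in\tau_{n+1}(u).\tag{2.1}$$
The *filament* $G_u$ consists of the escaping points $z$ with $z\in\tau_n(u)$ and $f^n(z)\in F_n^\infty$ for all large $n$.

**Theorem 2.2 (Benini–Rempe).**

(a) *Filaments are pairwise disjoint, and $f$ maps $G_u$ bijectively onto $G_{\sigma u}$. For preperiodic $u$, the set $G_u$ is non-empty and connected. Every iterate of $f$ has the same filaments as $f$.*

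(b) *For periodic $s$, the maps $f_s^{-n}$ converge pointwise to a repelling periodic point. Every repelling periodic point arises in this way from at least one and at most finitely many periodic addresses.*

(c) *Let $u$ be preperiodic, and suppose that $f_u^{-n}\to p\in\mathbb C$ pointwise. Then $\overline{G_u}=G_u\cup\{p\}$, and this set does not separate the plane. Moreover, $f^n\to\infty$ uniformly on the part of $G_u$ outside any neighborhood of $p$.*

See [BR, Sections 2 and 4] for (a), [BR, Theorem 8.1] for (b), and [BR, Section 6 and Theorem 7.1] for (c).

Order the fundamental domains counterclockwise at $\infty$, starting from $\alpha$. Each $F$ has a predecessor and a successor $F^+$. The branch of $f^{-1}$ onto $F$ continues counterclockwise across $\alpha$ to the branch onto $F^+$. We order addresses lexicographically. Since inverse branches preserve orientation, the induced cyclic order is the cyclic order of the tails at $\infty$. Every address is a limit of addresses from both sides.

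Intervals $(u,v)$ refer to the cyclic order, and $(u,u)$ is the complement of $u$. The set $\sigma^{-1}((u,v))$ is the disjoint union of the *lifts* of $(u,v)$. These are the intervals $(Fu,Fv)$ if $u<v$, and $(Fu,F^+v)$ otherwise. The shift maps each lift bijectively onto $(u,v)$.

## 3. Landing of filaments

**Definition 3.1 (Landing).** The filament $G_u$ *lands* at $L(u)\in X$ if $f_u^{-n}(\zeta)\to L(u)$ for every $\zeta\in W_0$. We write $A(x)$ for the set of preperiodic addresses $u$ with $L(u)=x$.

**Proposition 3.2 (Landing of preperiodic filaments).**

(a) *For preperiodic $u$, the filament $G_u$ lands, and $f(L(u))=L(\sigma u)$. It meets every standard neighborhood of $L(u)$, and $G_u\cap\tau_n(u)$ is unbounded for every $n$.*

(b) *The shift maps $A(x)$ onto $A(f(x))$, bijectively if $x$ is not critical.*

(c) *If the orbit of $x$ contains no critical point, then $A(x)$ is finite.*

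*Proof.* (a) Let $u=F_0F_1\ldots$, and let $s=\sigma^ku$ have period $m$. Replacing a point of $G_s$ by a late iterate under $f^m$, we find $z_0\in G_s$ with $z_j:=f^j(z_0)\in F_{k+j}^\infty$ for all $j\ge0$.

For $n>k$ and $j\equiv n-k \pmod m$, the point $w=f_u^{-n}(z_j)$ satisfies $f^i(w)\in F_i^\infty$ for all $i\ge n$. By (2.1), it lies in $\tau_i(u)$ for all $i\ge n$, and hence in $G_u$. Letting $j\to\infty$ shows that $G_u\cap\tau_n(u)$ is unbounded.

Now let $Q\subset W_0$ be any continuum containing $z_0,\dots,z_m$. For $j<m$, the point $w$ lies in both $f_u^{-n}(Q)$ and $f_u^{-(n+1)}(Q)$. So for $N>k$, the set
$$R_N(u)=\bigcup_{n\ge N}f_u^{-n}(Q)$$
is connected and meets $G_u$.

The maps $f_s^{-n}$ omit $P$, so by Montel's theorem they converge to $L(s)$ uniformly on $Q$. Given a small disk $\Delta$ about $L(s)$, the set $R_N(u)$ therefore lies in a single component of $f^{-k}(\Delta)$ for large $N$. As $\Delta$ shrinks, these components are the standard neighborhoods of a point of $X$. This point is $L(u)$, because $Q$ may contain any given $\zeta$. The identity $f(L(u))=L(\sigma u)$ follows by continuity.

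(b) Let $t\in A(f(x))$, and choose $N$ such that $R_N(t)$ lies in a standard neighborhood $V$ of $f(x)$. For each $F$, the connected set $R_{N+1}(Ft)$ maps onto $R_N(t)$. So $L(Ft)$ is determined by the component of $f^{-1}(V)$ that contains $f_{Ft}^{-(N+1)}(z_0)$. As $F$ varies, this point runs bijectively through the preimages of the regular value $f_t^{-N}(z_0)$. The component at $x$ contains at least one of these preimages, and exactly one if $x$ is not critical.

(c) By (b), we may assume that $x$ is periodic, say of period $m$. Then $\sigma^m$ is injective on $A(x)$, so every address in $A(x)$ is periodic. Now apply Theorem 2.2(b). ∎

*Remark.* The point $L(u)$ is a limit of iterated preimages of $z_0$ within $G_u$. So landing points do not change when $f$ is replaced by an iterate.

## 4. Topology of filaments

### 4.1. Neighborhoods of addresses

Let $Z$ be a Jordan domain in the sphere with $\infty\in\partial Z$. An *end* of $Z$ is a Jordan subdomain $Z'$ for which $Z\setminus Z'$ is bounded. Every compact subset of $\mathbb C$ is avoided by some end.

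**Definition 4.1 (Neighborhoods and addresses).** An open set $O\subset\mathbb C$ is a *neighborhood of the address* $u$ if it contains an end of some $\tau_n(u)$. Exactly one component of $O$ is then a neighborhood of $u$, and we call it $O[u]$. A closed set $E$ *has addresses* $e_1,\dots,e_r$ if $E\setminus\bigcup_i\tau_n(e_i)$ is bounded for every $n$.

We record four direct consequences.

* **(N1)** A neighborhood of $u$ is a neighborhood of all addresses close to $u$. It meets every other neighborhood of $u$. If $u$ is preperiodic, it also meets $G_u$, by Proposition 3.2(a).
* **(N2)** If $E$ has addresses $e_1,\dots,e_r$, then $\mathbb C\setminus E$ is a neighborhood of every other address. It also contains a standard neighborhood of each point of $X\setminus\mathbb C$, because every iterate of $f$ tends to $\infty$ along $E$.
* **(N3)** The preimage of an end of $\tau_n(t)$ consists of one end of each $\tau_{n+1}(Ft)$. So if $O$ is a neighborhood of $t$, then $f^{-1}(O)$ is a neighborhood of every $u\in\sigma^{-1}(t)$. If $O$ is a simply connected domain without singular values, then $u\mapsto f^{-1}(O)[u]$ is a bijection from $\sigma^{-1}(t)$ onto the set of components of $f^{-1}(O)$.
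* **(N4)** If a domain $O$ is a neighborhood of $u$, then each point of $O$ is joined to $\infty$ by an arc in $O$ with address $u$: pass through a nested sequence of ends. If $O$ is also a neighborhood of $v\ne u$, two such arcs yield a *chord* in $O$, that is, a simple curve whose two ends tend to $\infty$ with addresses $u$ and $v$. By the definition of the cyclic order, one side of the chord is a neighborhood of all addresses in $(u,v)$, and the other of all addresses in $(v,u)$.

**Lemma 4.2 (Intervals).** *Let $E$ be a closed set with finitely many addresses, none of which lies in the open interval $J$. Then $(\mathbb C\setminus E)[t]$ is the same for all $t\in J$. Likewise, $f^{-1}(\mathbb C\setminus E)[t]$ is constant on each lift of $J$.*

*Proof.* By exhaustion, we may assume that $J=(u,v)$ with $u\neq v$, and that $u,v$ are not addresses of $E$. Take a chord with addresses $u,v$, and let $Z$ be its side that is a neighborhood of the addresses in $J$. The other side is a neighborhood of the addresses of $E$, so $Z\cap E$ is bounded. Hence some end $Z'$ of $Z$ avoids $E\cup\overline{\Delta_0}$. This proves the first claim.

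If $u<v$, we may take $Z'\subset W_0$, and each branch of $f^{-1}$ on $Z'$ maps into some $F$. If $u>v$, we may assume that $\alpha$ cuts $Z'$ in two. Each branch then maps the part before $\alpha$ into some $F$, and the part after $\alpha$ into $F^+$. In both cases, the image of $Z'$ is a connected neighborhood of all addresses in one lift of $J$, and every lift occurs. ∎

Call a set $K\subset\mathbb C$ a *slit* if it is closed, connected and unbounded, and does not separate the plane. For example, an arc to $\infty$ is a slit.

Janiszewski's theorem [Pom, Section 1.1] concerns two compact subsets of the sphere with connected intersection. It says that if neither set separates two given points, then their union does not separate them. Adjoining $\infty$ to both sets, we obtain:

* **(N5)** If a slit $K$ is disjoint from a closed set $E$, then each component of $\mathbb C\setminus E$ remains connected when $K$ is removed. In particular, the complement of finitely many disjoint slits is a simply connected domain.

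**Lemma 4.3 (Filaments are slits).** *If $u$ is preperiodic and $L(u)\in\mathbb C$, then $\overline{G_u}$ is a slit with the single address $u$.*

*Proof.* By Theorem 2.2, only the address needs to be checked. Let $u=F_0F_1\ldots$, and let $E$ be $G_u$ minus a disk about $L(u)$. Only finitely many of the bounded sets $F_n\setminus F_n^\infty$ are distinct. By uniform escape, there is thus an $N$ such that $f^n(E)$ avoids all of them for $n\ge N$. Each $z\in E$ lies in $\tau_n(u)$ for all large $n$. By (2.1) and downward induction, it does so for all $n\ge N$. ∎

### 4.2. Extended filaments

**Definition 4.4 (Legs).** Let $a\in P$. If $a$ is in the Julia set, a *leg* at $a$ is a set $\overline{G_e}$ with $e\in A(a)$. If $a$ is in the Fatou set, a *leg* at $a$ is an extended filament $\overline{G_e}\cup\beta$. Here $e$ is preperiodic, and $\beta$ is an internal ray from $a$ to $y=L(e)\in\mathbb C$, including both endpoints. We call $y$ the *joint* of the leg.

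By Lemma 4.3 and Janiszewski's theorem, every leg is a slit with the single address $e$.

Consider a leg whose joint $y$ has no critical point on its orbit. The *star* $Y(y)=\bigcup_{t\in A(y)}\overline{G_t}$ is then a closed set with the finitely many addresses $A(y)$. Let $e^+$ be the successor of $e$ in the cyclically ordered set $A(y)$.

**Definition 4.5 (Left supporting legs).** The leg is *left supporting* if $a$ lies in the component of $\mathbb C\setminus Y(y)$ that contains the filaments with addresses in $(e,e^+)$. By Lemma 4.2, this means that $a\in(\mathbb C\setminus Y(y))[t]$ for one, and hence every, $t\in(e,e^+)$.

## 5. Dynamic partitions

**Definition 5.1 (Dynamic partition).** Let $K_a$, for $a\in S(f)$, be disjoint legs with addresses $e_a$. Put
$$B=\mathbb C\setminus\bigcup_{a\in S(f)}K_a,\qquad N_a=B\cup K_a.$$
The components $D$ of $f^{-1}(B)$ are the *sectors* of the partition.

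By (N5), $B$ and $N_a$ are simply connected domains. So for each sector there is a conformal inverse branch $g_D\colon B\to D$, and Lemma 2.1 applies to $N_a$ and $a$.

The addresses $e_a$ cut the space of addresses into open intervals, which we call *gaps*. For $u$ in a lifted gap, put $D(u)=f^{-1}(B)[u]$. By Lemma 4.2, this is constant on each lifted gap. For an arbitrary address $u$, we can therefore define $D^-(u)$ as the common value of $D(u')$ for all $u'$ slightly smaller than $u$.

**Lemma 5.2 (Left sectors).** *For each sector $D$, the set $\{u: D(u)=D\}$ consists of exactly one lift of each gap. Consequently, every address $t$ has exactly one preimage $u=:\sigma_D^{-1}(t)$ with $D^-(u)=D$.*

*Proof.* Fix an address in a gap. Its preimages correspond bijectively to the lifts of the gap and, by (N3), also to the sectors. For the second claim, add to each interval its right endpoint. ∎

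Next we recall the combinatorial definition of the partition from [PPRS]. For $u\in\sigma^{-1}(e_a)$, define a *lifted leg* as follows. If $a$ is in the Julia set, it is $G_u$. Otherwise, it is $G_u$ together with the lift of $\beta\setminus\{a\}$ that starts at $L(u)$. This lift exists because $a$ is the only singular value on $K_a$.

In either case, the lifted leg is a connected subset of $f^{-1}(K_a)$ that lands at a preimage $c\in X$ of $a$. Let $\mathcal C(c)$ be the set of those $u\in\sigma^{-1}(e_a)$ whose lifted leg lands at $c$. The lifted leg meets all neighborhoods of $u$ and all standard neighborhoods of $c$, so
$$u\in\mathcal C(c)\iff f^{-1}(N_a)[u]\text{ belongs to }c.\tag{5.1}$$

**Definition 5.3 (Dynamic partition of addresses).** Two distinct addresses $u,v$ in lifted gaps are *unlink equivalent* if no set $\mathcal C(c)$ meets both $(u,v)$ and $(v,u)$. For an equivalence class $I$, let $I^-$ be $I$ together with the right endpoints of its intervals. The *left itinerary* of an address $u$ records which set $I^-$ contains $\sigma^ju$, for $j=0,1,2,\dots$.

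**Proposition 5.4 (Sector correspondence).** *The addresses $u$ and $v$ are unlink equivalent if and only if $D(u)=D(v)$.*

*Proof.* Suppose that $D(u)=D(v)=D$, and take a chord $\Lambda\subset D$ with addresses $u,v$. Let $f(c)=a\in S(f)$. The curve $f(\Lambda)\subset B$ tends to $\infty$ at both ends, so it avoids a disk about $a$. Hence $\Lambda$ avoids a standard neighborhood of $c$. It also avoids all lifted legs, so those landing at $c$ lie on one side of $\Lambda$. By (N4), $\mathcal C(c)$ is contained in $(u,v)$ or in $(v,u)$.

Now suppose that $D:=D(u)\ne D(v)$, and consider the finitely many lifted gaps that Lemma 5.2 assigns to $D$. For each $a\in S(f)$, one of them ends at a preimage $r_a$ of $e_a$, and one begins at a preimage $l_a$ of $e_a$. By (N1), the components $f^{-1}(N_a)[r_a]$ and $f^{-1}(N_a)[l_a]$ both meet $D$, so both contain it. By (5.1), $r_a$ and $l_a$ lie in the same set $\mathcal C(c)$.

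Count the endpoints of these lifted gaps that lie in $(u,v)$, with multiplicity. The lifted gap containing $u$ contributes one, and each of the others contributes zero or two. The total is odd. So for some $a$, one of $r_a,l_a$ lies in $(u,v)$ and the other in $(v,u)$. ∎

Thus the sets $I^-$ are exactly the sets $\{u:D^-(u)=D\}$, and we may write left itineraries as
$$\operatorname{It}^-(u)=\big(D^-(\sigma^ju)\big)_{j\ge0}.$$

## 6. Simple dynamic partitions and spiders

**Definition 6.1 (Spiders).** A *spider* is a family of disjoint legs $K_a$, one for each $a\in P$. It is *invariant* if $f(K_a)=K_{f(a)}$ for all $a$. An invariant spider is *left supporting* if its legs at singular values in the Fatou set are. Its legs at the singular values then define a dynamic partition, which is called *simple* if, in addition, all periodic points of $P$ are fixed.

In an invariant spider, joints map to joints, and no joint lies in $P$. So no joint has a critical point on its orbit, and Definition 4.5 applies. We use the notation $e_a$ and $N_a=B\cup K_a$ for all $a\in P$.

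We use the left supporting condition through the following lemma.

**Lemma 6.2 (An arc beside the leg).** *Let $K_a$ be a left supporting leg of an invariant spider, with joint $y$. Choose $t^*>e_a$ so close to $e_a$ that $(e_a,t^*]$ contains no element of $A(y)$ and no address of the spider. Then there is an arc $\lambda$ from $a$ to $\infty$ with address $t^*$ that avoids $Y(y)$ and all other legs.*

*Proof.* The domain $(\mathbb C\setminus Y(y))[t^*]$ contains $a$. The other legs are slits disjoint from $Y(y)$. After their removal, the domain is still connected by (N5), and it is still a neighborhood of $t^*$. Apply (N4). ∎

*Proof of Theorem 1.* A spider for an iterate is also a spider for $f$. So we may pass to iterates freely, and we assume that all periodic points of $P$ are fixed.

*Step 1: legs at fixed points.* Periodic internal rays with a common landing point have the same period, because the return map preserves their cyclic order at that point. Hence the periodic internal rays of a fixed Fatou component have infinitely many landing points.

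For each fixed $a\in P$ in the Fatou set, choose such a ray $\beta_a$, so that the landing points $y_a$ are distinct and not in $P$. For fixed $a\in P$ in the Julia set, put $y_a=a$. Pass to an iterate that fixes the rays $\beta_a$ and the finitely many periodic filaments landing at the points $y_a$.

If $a$ is in the Julia set, take any $e_a\in A(a)$. Otherwise, let $y'\ne y_a$ be the landing point of another periodic internal ray of the same component, and let $t\in A(y')$. The union of this component with $\overline{G_t}$ is connected and avoids $Y(y_a)$, so $a\in(\mathbb C\setminus Y(y_a))[t]$. Let $e_a$ be the element of $A(y_a)$ that precedes $t$. The resulting legs are fixed and disjoint, and those at points of the Fatou set are left supporting.

*Step 2: pulling back.* Suppose that $K_a$ has been constructed, and that $b\in P\setminus\{a\}$ maps to $a$. In the Julia case, put $y_b=b$. In the Fatou case, lift $\beta_a$ to an internal ray $\beta_b$ starting at $b$. Since $y_a\notin P$, this ray ends at a point $y_b\in\mathbb C\setminus P$. By Proposition 3.2(b), there is $e_b\in A(y_b)$ with $\sigma e_b=e_a$. This defines a leg $K_b$ with $f(K_b)=K_a$.

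Suppose that $K_b$ meets $K_{b'}$ for some $b\neq b'$. Their forward images meet too, and the fixed legs are disjoint, so we may assume that $f(b)=f(b')$. Then $y_b\ne y_{b'}$; in the Fatou case this follows from uniqueness of path lifting. So the two filaments are different, and the internal rays, if present, lie in different Fatou components. Hence the legs are disjoint, a contradiction. We have constructed an invariant spider.

*Step 3: left support is inherited.* Let $f(b)=a$, let $K_a$ be left supporting, and write $e_b=Fe_a$. Take $t^*$ and $\lambda$ from Lemma 6.2, and let $\lambda'$ be the lift of $\lambda\setminus\{a\}$ with address $Ft^*$.

By Lemma 4.2, the components $f^{-1}(N_a)[Ft^*]$ and $f^{-1}(N_a)[e_b]$ coincide. This component contains both $\lambda'$ and $K_b$, so $\lambda'$ ends at $b$ by Lemma 2.1. Since $f(Y(y_b))\subset Y(y_a)$, the arc $\lambda'$ avoids $Y(y_b)$. Since $\sigma(A(y_b))\subset A(y_a)$, the interval $(e_b,Ft^*]$ avoids $A(y_b)$. So $K_b$ is left supporting. By induction, all legs at points of the Fatou set are left supporting, and the partition is simple. ∎

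## 7. The landing equivalence relation

Fix a left supporting invariant spider for $f$, together with its dynamic partition.

**Lemma 7.1 (Periodic addresses).** *Periodic addresses with the same left itinerary have the same landing point.*

*Proof.* The complement $W\subset B$ of the spider is a domain by (N5), and $f^{-1}(W)\subset W$. Let $s=F_0F_1\ldots$ have period $m$ and left itinerary $D_0D_1\ldots$. Then the maps
$$h_k=g_{D_0}\circ\dots\circ g_{D_{k-1}}\colon W\to W$$
are defined, and they depend only on the itinerary. It suffices to show that $h_k\to L(s)$ as $k\to\infty$ through multiples of $m$.

Choose $s'<s$ such that $[s',s)$ contains no address of the spider. Choose a domain $Z\subset W\cap W_0$ that is a neighborhood of $s'$. Let $k$ be a multiple of $m$, and put $u_j=F_j\ldots F_{k-1}s'$ for $0\le j<k$.

The map $\sigma^{k-j}$ takes $[u_j,\sigma^js)$ onto $[s',s)$, and the set of addresses of the spider is forward invariant. So $[u_j,\sigma^js)$ lies in one lifted gap, which gives $D(u_j)=D_j$. By (N3), applied $k$ times, $h_k(Z)$ is a neighborhood of $u_0$. So is $f_s^{-k}(Z)$, because $\tau_k(s)=\tau_k(u_0)$.

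Two branches of $f^{-k}$ on $Z$ whose images meet are equal. Hence $h_k=f_s^{-k}\to L(s)$ on $Z$. The maps $h_k$ omit $P$, so by the theorems of Montel and Vitali, $h_k\to L(s)$ on all of $W$. ∎

**Lemma 7.2 (Pulling back landing points).** *Let $u,v$ be preperiodic addresses with $L(\sigma u)=L(\sigma v)$.*

(a) *If $D^-(u)=D^-(v)$, then $L(u)=L(v)$.*

(b) *If $L(u)=L(v)$ and this point is not critical, then $D^-(u)=D^-(v)$.*

*Proof.* Put $y=L(\sigma u)$. We first find a domain $\Omega$ to which Lemma 2.1 applies at $y$, and a domain $Z\subset\Omega\cap B$, such that for every $t\in A(y)$:

* $\Omega$ contains $G_t$ and is a neighborhood of $t$;
* $Z$ is a neighborhood of all addresses slightly smaller than $t$.

If $y$ lies on no leg at a singular value, take $\Omega=Z=B$, using (N2). If $y=a\in S(f)$, take $\Omega=N_a$ and $Z=B$.

In the remaining case, $y$ is the joint of a leg $K_a$ with $a\in S(f)$. Take $t^*$ and $\lambda$ from Lemma 6.2, and put $\Omega=N_a\setminus\lambda$. This domain is simply connected by (N5), and it contains $Y(y)$ but no singular value. By Lemma 4.2, one component of $\mathbb C\setminus(K_a\cup\lambda)$ is a neighborhood of all addresses in $(t^*,e_a)$. Removing from it the legs at the other singular values leaves a domain $Z$, again by (N5). This domain is as required, because $A(y)\subset(t^*,e_a]$.

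Now let $w\in\{u,v\}$, and put $\Omega_w=f^{-1}(\Omega)[w]$. The filament $G_w$ is a connected subset of $f^{-1}(\Omega)$ that meets $\Omega_w$, so $G_w\subset\Omega_w$. By Proposition 3.2(a), $\Omega_w$ belongs to $L(w)$. Thus
$$L(u)=L(v)\iff\Omega_u=\Omega_v.$$
Both $\Omega_w$ and $g_{D^-(w)}(Z)$ are neighborhoods of all addresses slightly smaller than $w$. The second set is a connected subset of $f^{-1}(\Omega)$, so
$$g_{D^-(w)}(Z)\subset\Omega_w.$$

If $D^-(u)=D^-(v)$, then $\Omega_u$ and $\Omega_v$ meet and hence coincide. This proves (a). In case (b), $f$ is injective on $\Omega_u=\Omega_v$ by Lemma 2.1. So $g_{D^-(u)}=g_{D^-(v)}$ on $Z$, and the two sectors coincide. ∎

**Theorem 7.3 (The landing equivalence relation).** *Consider the dynamic partition of a left supporting invariant spider, for instance any simple dynamic partition. On the set of periodic and preperiodic addresses, the relation $L(s)=L(t)$ is the equivalence relation generated by the following pairs $(s,t)$:*

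1. *those with $\operatorname{It}^-(s)=\operatorname{It}^-(t)$;*
2. *those for which, for some $i\ge0$, the left itineraries agree in their first $i$ entries, and $\sigma^is,\sigma^it\in\mathcal C(c)$ for a critical point $c\in X$ with $f(c)$ in the Julia set.*

*Proof.* Let $\approx$ be the equivalence relation generated by these pairs. Each map $\sigma_D^{-1}$ sends pairs of type 1 or 2 to pairs of the same type, so it preserves $\approx$. By Lemma 7.2(a), it also preserves the relation of landing together.

Every generating pair arises by finitely many maps $\sigma_D^{-1}$ from one of two kinds of pairs: two periodic addresses with equal left itineraries, or two addresses in a set $\mathcal C(c)$ as in type 2. These land together, by Lemma 7.1 and by the definition of $\mathcal C(c)$, respectively. So $s\approx t$ implies $L(s)=L(t)$.

Conversely, let $s,t\in A(x)$. We prove $s\approx t$ by induction on the preperiod of the point $x$. If $x$ is periodic, then it is repelling, and its orbit contains no critical point. Lemma 7.2(b), applied along the orbit, gives $\operatorname{It}^-(s)=\operatorname{It}^-(t)$.

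If $x$ is not periodic, then by induction all addresses in $A(f(x))$ are $\approx$-equivalent. If $x$ is not critical, then $D^-(s)=D^-(t)=:D$ by Lemma 7.2(b), so
$$s=\sigma_D^{-1}(\sigma s)\approx\sigma_D^{-1}(\sigma t)=t.$$

If $x$ is critical, then $a=f(x)$ is a singular value in the Julia set, and $e_a\in A(a)$. Put $s'=\sigma_{D^-(s)}^{-1}(e_a)$ and $t'=\sigma_{D^-(t)}^{-1}(e_a)$. Then $s\approx s'$ and $t\approx t'$. By Lemma 7.2(a), both $s'$ and $t'$ land at $x$, so they lie in $\mathcal C(x)$ and form a pair of type 2. Hence $s\approx t$. ∎

## References

[BFH] B. Bielefeld, Y. Fisher, J. Hubbard. The classification of critically preperiodic polynomials as dynamical systems. *J. Amer. Math. Soc.* 5 (1992), 721–762.

[BJR] K. Barański, X. Jarque, L. Rempe. Brushing the hairs of transcendental entire functions. *Topology Appl.* 159 (2012), 2102–2114.

[BR] A. M. Benini, L. Rempe. A landing theorem for entire functions with bounded post-singular sets. *Geom. Funct. Anal.* 30 (2020), 1465–1530. Numbering and the term "filament" follow arXiv:1711.10780.

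[HS] J. Hubbard, D. Schleicher. The spider algorithm. *Proc. Sympos. Appl. Math.* 49 (1994), 155–180.

[M] J. Milnor. *Dynamics in One Complex Variable*, third edition. Princeton University Press, 2006.

[MB] H. Mihaljević-Brandt. *Topological Dynamics of Transcendental Entire Functions*. PhD thesis, University of Liverpool, 2009.

[Pf] D. Pfrang. *Homotopy Hubbard Trees for Post-Singularly Finite Transcendental Entire Maps*. PhD thesis, Jacobs University Bremen, 2019.

[Po] A. Poirier. Critical portraits for postcritically finite polynomials. *Fund. Math.* 203 (2009), 107–163. See also arXiv:math/9305207.

[Pom] Ch. Pommerenke. *Boundary Behaviour of Conformal Maps*. Springer, 1992.

[PPRS] D. Pfrang, S. Petrat, B. Reinke, D. Schleicher. Filament pairs, dynamic partitions, and spiders for post-singularly finite entire functions. arXiv:2109.06863.

[Rei] B. Reinke. Iterated monodromy groups of entire maps and dendroid automata. arXiv:2210.10385.

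[Rem] L. Rempe. Siegel disks and periodic rays of entire functions. *J. Reine Angew. Math.* 624 (2008), 81–102.

[RRRS] G. Rottenfußer, J. Rückert, L. Rempe, D. Schleicher. Dynamic rays of bounded-type entire functions. *Ann. of Math.* 173 (2011), 77–125.

[S] D. Schleicher. Dynamics of entire functions. In *Holomorphic Dynamical Systems*, Lecture Notes in Math. 1998, Springer, 2010, 295–339.

[SZ] D. Schleicher, J. Zimmer. Periodic points and dynamic rays of exponential maps. *Ann. Acad. Sci. Fenn. Math.* 28 (2003), 327–354.
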